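\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{\mathfrak{C}}
\newcommand{\rec}{\operatorname{rec}}

\title{\textsc{Stein Groups and Solvable Groups which Embed in No Brin--Thompson Group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an entropy obstruction to embedding a group in the Brin--Thompson groups $nV$, valid for all $n$ at once. We show that Stein's group $F_{2,3}$ embeds in no $nV$, and more generally that a Stein group embeds in some $nV$ if and only if its group of slopes is cyclic. We also show that no $nV$ contains a non-abelian group of affine maps of a number field having two independent multipliers. This excludes the group generated by $z+1$, $2z$ and $3z$, and polycyclic groups of the form $\Z^3\rtimes\Z^2$.
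\end{abstract}

\section{Introduction}

This paper is about the subgroups of Brin's higher dimensional Thompson groups $nV$, of which the first is R.~Thompson's group $V=1V$. An element of $nV$ acts on $n$ infinite binary sequences by changing a bounded number of initial letters of each. We show that, however large $n$ is, such changes cannot carry out multiplication by two independent numbers. Our first theorem applies this principle to some close relatives of Thompson's groups, and our second applies it to solvable groups. In both cases we turn a supposed embedding into a measure preserving action of $\Z^2$, and then count the information held in the $n$ sequences in two different ways.

Given integers $n_1,\dots,n_k\ge2$, let $F_{n_1,\dots,n_k}$ be the group of increasing piecewise-linear homeomorphisms of $[0,1]$ with breakpoints in $\Z[1/(n_1\cdots n_k)]$ and slopes in the multiplicative group $\langle n_1,\dots,n_k\rangle$. Together with the corresponding overgroups $T_{n_1,\dots,n_k}$ and $V_{n_1,\dots,n_k}$, these are the \emph{Stein groups} \cite{Stein}. Two non-zero numbers $u_1,u_2$ are \emph{independent} if $u_1^iu_2^j=1$ holds for integers $i,j$ only when $i=j=0$. The \emph{multiplier} of an affine map $z\mapsto uz+r$ is $u$.

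Our main results are the following.

\begin{theorem}\label{stein}
If $p,q\ge2$ are independent integers, then $F_{p,q}$ does not embed in $nV$ for any $n$. Consequently, a Stein group embeds in some $nV$ if and only if its group of slopes is cyclic, and in that case it embeds in $V$.
\end{theorem}

\begin{theorem}\label{affine}
Let $\Gamma$ be a non-abelian group of affine maps of a number field. If two elements of $\Gamma$ have independent multipliers, then $\Gamma$ does not embed in $nV$ for any $n$.
\end{theorem}

Theorem \ref{affine} applies to the metabelian group
\[
\Z[1/6]\rtimes\Z^2=\langle a,b,t\mid ab=ba,\ ata^{-1}=t^2,\ btb^{-1}=t^3\rangle .
\]
It also applies to $\Z^3\rtimes\Z^2$, where $\Z^3$ is the ring of integers of a totally real cubic field and $\Z^2$ acts by two independent units. More generally, we have a restriction on all split extensions of one free abelian group by another.

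\begin{corollary}\label{polycyclic}
If $\Z^d\rtimes\Z^k$ embeds in some $nV$, then every joint eigenvalue $\chi:\Z^k\to\mathbb C^\times$ of the action of $\Z^k$ on $\Z^d$ has virtually cyclic image.
\end{corollary}

Here is some context. Higman \cite{Higman} showed that $\mathrm{GL}_3(\Z)$ does not embed in $V$. Bleak and Salazar-D\'iaz \cite{BSD} showed the same for $\Z^2*\Z$, by analysing the dynamics of commuting elements. More recently, the orbital graphs of finitely generated subgroups of $V$ have been shown to be quasi-trees \cite{HSZ}, and these subgroups have been characterized by their context-free actions \cite{BDPR}. Hyde, Skipper and Zaremsky \cite{HSZ} prove that $F_{2,3}$ does not embed in $V$, extending Lodha's theorem \cite{Lodha} that it does not embed in $F$. Their result is the closest precedent for Theorem \ref{stein}.

These obstructions are one-dimensional, and the groups $nV$ of \cite{Brin} behave very differently when $n\geq2$. The group $\Z^2*\Z$ embeds in $2V$ \cite{Kato}. Every finitely generated right-angled Artin group embeds in some $nV$ \cite{BBM}, and in fact in $2V$ \cite{Salo}. The group $2V$ has distorted elements \cite{CS}, and for large $n$ the group $nV$ has property (T) \cite{FSS}. The general restrictions known to us on a finitely generated subgroup of $nV$ are that its word problem is in coNP \cite{Birget}, and that its orbital graphs have asymptotic dimension at most $n$. Matte Bon \cite{MB} uses the latter to show that $(n+1)V$ does not embed in $nV$. Neither restriction excludes a polycyclic group from all of the $nV$, and we know of no earlier example of a polycyclic group or a Stein group which embeds in none of them.

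Both theorems follow from one statement, Proposition \ref{core}, about objects which we call \emph{stack systems}. Its starting point is an observation of Bleak and Salazar-D\'iaz: if two commuting elements of $V$ share a component of support, then some product of non-trivial powers of them is trivial there. We use a measurable version of this. For each of the $n$ sequences there is a direction in $\Z^2$ along which that sequence hardly changes. So the $n$ sequences hold little information in total over a cube in $\Z^2$ spanned by these directions. On the other hand, independent multipliers produce fresh information at every vertex of the cube.

Several other ingredients have earlier sources. The drifts in Section \ref{idle} play the role of the Lyapunov functionals of Katok and Spatzier \cite{KS}. Cubes in a commuting action are familiar from the work of Host and Kra \cite{HK}, and the use of characters and heights to prove mixing is standard for algebraic actions (see \cite{Schmidt}). The way we recover a point of the line from an action of $F_{p,q}$ follows the pattern of \cite{MB} and \cite{HSZ}, and rests on a theorem of Le Boudec and Matte Bon \cite{LBMB}.

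The work in \cite{BSD} was prompted by the groups with context-free co-word problem of Holt, Rees, R\"over and Thomas \cite{HRRT}. Whether $F_{2,3}$ is such a group is left open in \cite{HSZ}. We settle this at the end of the paper by a short separate argument, using the semilinearity method of \cite{HRRT}.

\begin{proposition}\label{cocf}
If $p,q\geq2$ are independent integers, then the co-word problem of $F_{p,q}$ is not context-free.
\end{proposition}

We do not prove a converse to Theorem \ref{affine}, and our proof needs the multipliers to be algebraic. This leaves two questions.

\begin{question}
Is the condition in Corollary \ref{polycyclic} also sufficient?
\end{question}

\begin{question}
Does the group of affine maps of $\Q(t)$ generated by $z+1$, $tz$ and $(1+t)z$ embed in some $nV$?
\end{question}

\section{Basic tools}

In this section we fix notation and prove two preliminary lemmas. Groups act on the left, and $G'$ is the commutator subgroup of $G$.

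\subsection{The Cantor set and the groups $nV$}

Let $\Cantor=\{0,1\}^{\N}$. Fix $n\geq 1$ for the rest of the paper and put $X=\Cantor^n$. We call the coordinates $x_1,\dots,x_n$ of a point $x\in X$ its \emph{stacks}, and write $x|_\ell$ for the $n$-tuple of their prefixes of length $\ell$. A \emph{brick} is the set of all points whose stacks begin with prescribed words $\alpha_1,\dots,\alpha_n$. The brick of \emph{depth} $\ell$ about $x$ consists of the $x'$ with $x'|_\ell=x|_\ell$.

The group $nV$ consists of the homeomorphisms $g$ of $X$ such that each point $x$ lies in a brick on which $g$ is a \emph{prefix replacement}
\[
(\alpha_1\xi_1,\dots,\alpha_n\xi_n)\longmapsto(\beta_1\xi_1,\dots,\beta_n\xi_n).
\]
The integers $c_i(g,x)=|\beta_i|-|\alpha_i|$ do not depend on the brick. They form a vector $c(g,x)\in\Z^n$, and
\[
c(gh,x)=c(g,hx)+c(h,x).
\]

We say that $g$ has \emph{radius at most $\ell$} if it is a prefix replacement on every brick of depth $\ell$, and $|c_i(g,x)|\le\ell$ for all $i$ and $x$. Every element has finite radius, and radius is subadditive under composition. If $g$ has radius at most $\ell$ and $x|_{m+\ell}=x'|_{m+\ell}$, then $(gx)|_m=(gx')|_m$.

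\subsection{Germs and confined subgroups}

For $\Gamma\le nV$ and $x\in X$, let $\Gamma_x^0$ be the subgroup of elements which are the identity near $x$. It is the kernel of the homomorphism $c(\cdot,x)$ from the stabilizer of $x$ to $\Z^n$. In particular, \emph{a perfect subgroup of $\Gamma$ which fixes $x$ lies in $\Gamma_x^0$}. We also have $\Gamma^0_{gx}=g\Gamma_x^0g^{-1}$ for $g\in\Gamma$.

Call $x$ \emph{free for $\Gamma$} if $\Gamma_x^0$ is trivial. The free points form a closed $\Gamma$-invariant set. If there are none, then by compactness some finite set $F\subset\Gamma\setminus\{1\}$ meets every $\Gamma_x^0$.

The next lemma is an instance of the dimension argument in \cite{MB}.

\begin{lemma}\label{nofree}
A subgroup of $nV$ isomorphic to $\Z^{n+1}$ has no free point.
\end{lemma}

\begin{proof}
Make $\Cantor\times\Z$ into a graph by joining $(\xi,k)$ to $(0\xi,k+1)$ and to $(1\xi,k+1)$. Its components are trivalent trees. If $x$ is free, then
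\[
g\longmapsto\big(((gx)_i,\,c_i(g,x))\big)_{1\le i\le n}
\]
is an injective Lipschitz map from $\Z^{n+1}$ to a product of $n$ such trees.

This product has asymptotic dimension at most $n$. So, for any $r$, it can be coloured with $n+1$ colours in such a way that monochromatic sets connected by steps of length at most $r$ have bounded diameter, and hence bounded size. Take $r$ large and pull the colouring back. We obtain a colouring of $\Z^{n+1}$ with $n+1$ colours in which the monochromatic $\ell^\infty$-connected sets have bounded size. This contradicts the Hex theorem \cite{Gale}, by which every such colouring of a cube has a monochromatic path joining two opposite faces.
\end{proof}

A subgroup $H$ of a group $G$ is \emph{confined} if some finite subset of $G\setminus\{1\}$ meets every conjugate of $H$.

\begin{theorem}[Le Boudec and Matte Bon \cite{LBMB}]\label{confined}
Let $G$ be a group of homeomorphisms of a Hausdorff space, and let $H$ be a confined subgroup of $G$. Then there is a non-empty open set $U$ such that $H$ contains the commutator subgroup of the group of elements of $G$ supported in $U$.
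\end{theorem}

\subsection{Solenoids}\label{solenoids}

Let $u_1,u_2$ be independent algebraic numbers, and put
\[
K=\Q(u_1,u_2),\qquad R=\Z[u_1^{\pm1},u_2^{\pm1}].
\]
For $v=(i,j)\in\Z^2$ write $u^v=u_1^iu_2^j$ and $|v|=|i|+|j|$. Let $e_1,e_2$ be the standard basis of $\Z^2$. The facts recalled in the next three paragraphs are standard; see \cite{BG,Schmidt,Weil}.

For a place $w$ of $K$, let $|\cdot|_w$ be the modulus of the completion $K_w$, so that the product formula holds. Let $S$ consist of the archimedean places and the places at which $u_1$ or $u_2$ is not a unit, and put $K_S=\prod_{w\in S}K_w$. The ring $R$ has finite index in its integral closure, which is the ring of $S$-integers. Thus $R$ is a cocompact lattice in $K_S$. Let
\[
\Omega=K_S/R,
\]
with its Haar probability measure $m$. The group $\Z^2$ acts on $\Omega$, preserving $m$, by $v\omega=u^v\omega$. Fix a Borel section $s:\Omega\to K_S$ with relatively compact image, and write $s(\omega)_w$ for its coordinate in $K_w$.

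The characters of $\Omega$ are indexed by an $R$-submodule of $K$ contained in a fractional ideal of the $S$-integers. We call its elements \emph{frequencies}. Composition with $v$ multiplies frequencies by $u^v$. No non-zero frequency is periodic, so the action is ergodic.

The height of $r\in K$ is $h(r)=\sum_w\log\max(1,|r|_w)$, where the sum is over all places. We have
\[
h(rr')\le h(r)+h(r'),\qquad h(\pm r^{-1})=h(r)\quad(r\neq0),
\]
\[
h(r_1+\dots+r_N)\le h(r_1)+\dots+h(r_N)+[K:\Q]\log N .
\]
Since $u_1$ and $u_2$ are independent, the $S$-unit theorem gives $\delta>0$ with
\begin{equation}\label{height}
\delta|v|\le h(u^v)\le\delta^{-1}|v|\qquad(v\in\Z^2).
\end{equation}

For $v\in\Z^2$ and $\omega\in\Omega$, the element $s(v\omega)-u^vs(\omega)$ lies in $R$. Let $\alpha(v,\omega)$ be the affine map
\[
z\longmapsto u^vz+\big(s(v\omega)-u^vs(\omega)\big).
\]
It carries $s(\omega)$ to $s(v\omega)$, and $\alpha(v+v',\omega)=\alpha(v,v'\omega)\,\alpha(v',\omega)$. For fixed $v$, it takes only finitely many values.

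Given $v_1,\dots,v_d\in\Z^2$ and $J\subset\{1,\dots,d\}$, we put $v_J=\sum_{j\in J}v_j$. The next lemma says that the first $t$ digits of $\omega$ at the $2^d$ vertices $v_J$ of a suitable cube behave like independent random data. It is important that the size of the cube is only a constant times $t$.

\begin{lemma}\label{independence}
Let $w\in S$, $\eta>0$ and $d\geq1$. There are constants $\Lambda\ge2$ and $C$ with the following property. Let $t\geq1$, and let $v_1,\dots,v_d\in\Z^2$ satisfy $\Lambda^jt\le|v_j|\le2\Lambda^jt$. Then, for any points $z_J\in K_w$,
\[
m\big\{\omega:\ |s(v_J\omega)_w-z_J|_w\le e^{-\eta t}\text{ for all }J\big\}\le C\,e^{-2^d\eta t}.
\]
\end{lemma}

\begin{proof}
Below, $C_0,C_1,C_2$ are constants independent of $t$, $\Lambda$, the $v_j$ and the $z_J$.

For a ball of radius $\rho$ in a local field, measured by the modulus, there is a non-negative Schwartz--Bruhat function which is at least $1$ on the ball, has integral $O(\rho)$, and has Fourier transform supported in a ball of radius $O(1/\rho)$ about $0$. In the non-archimedean case take the indicator function. In the archimedean case translate and rescale a fixed non-negative Schwartz function whose Fourier transform has compact support.

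Choose such a function at $w$ for the ball of radius $e^{-\eta t}$ about $z_J$. At each other place of $S$, choose one for a fixed ball containing the projection of $s(\Omega)$. Take the product of these functions and sum its translates by $R$. By Poisson summation the result is a non-negative trigonometric polynomial $\phi_J$ on $\Omega$ with the following properties:
\begin{enumerate}
\item $\phi_J(\omega)\ge1$ whenever $|s(\omega)_w-z_J|_w\le e^{-\eta t}$;
\item $\int\phi_J\,dm\le C_0e^{-\eta t}$;
\item every frequency of $\phi_J$ has height at most $C_1t$.
\end{enumerate}
It is now enough to show that, for large $\Lambda$,
\begin{equation}\label{product}
\int\prod_J\phi_J(v_J\omega)\,dm=\prod_J\int\phi_J\,dm .
\end{equation}

We prove this for the subsets of $\{1,\dots,j\}$, and for any functions satisfying (3), by induction on $j$. Write the integrand as $\Phi(\omega)\Psi(v_j\omega)$, where
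\[
\Phi(\omega)=\prod_{J\subset\{1,\dots,j-1\}}\phi_J(v_J\omega),\qquad
\Psi(\omega)=\prod_{J\subset\{1,\dots,j-1\}}\phi_{J\cup\{j\}}(v_J\omega).
\]
In these products $|v_J|\le4\Lambda^{j-1}t$. So the frequencies of $\Phi$ and $\Psi$ have height at most $C_2\Lambda^{j-1}t$. Suppose that $r+u^{v_j}r'=0$, where $r$ is a frequency of $\Phi$ and $r'\neq0$ is a frequency of $\Psi$. By (\ref{height}),
\[
\delta\Lambda^jt\le h(u^{v_j})\le h(r)+h(r')\le2C_2\Lambda^{j-1}t .
\]
This is impossible if $\Lambda>2C_2/\delta$. For such $\Lambda$, the integral of $\Phi(\omega)\Psi(v_j\omega)$ is therefore $\int\Phi\,dm\int\Psi\,dm$, and (\ref{product}) follows.
\end{proof}

\section{Stack systems}

In this section we prove the obstruction on which both theorems depend. We keep the notation of Section \ref{solenoids}.

\subsection{Building stack systems}

A \emph{stack system} consists of the following data:
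\begin{itemize}
\item an ergodic measure preserving action of $\Z^2$ on a probability space $(Y,\mu)$;
\item an equivariant measure preserving map $\pi:Y\to\Omega$;
\item a measurable map $x:Y\to X$;
\item a measurable map $c:\Z^2\times Y\to\Z^n$ with $c(v+v',y)=c(v,v'y)+c(v',y)$;
\item a positive integer $L$.
\end{itemize}
We require, for all $v$, $y$ and $i$, that $|c_i(v,y)|\le L|v|$, and that $x_i(vy)$ is obtained from $x_i(y)$ by replacing the first $L|v|$ letters with a word of length $L|v|+c_i(v,y)$. These conditions remain true if $L$ is increased.

\begin{lemma}\label{build}
Let $E\subset K_S\times X$ be closed, and put $Y=\{(\omega,x):(s(\omega),x)\in E\}$. Let $g_1,g_2:\Omega\to nV$ be Borel maps taking finitely many values. Suppose that
\begin{enumerate}
\item the fibre $Y_\omega=\{x:(\omega,x)\in Y\}$ is non-empty for every $\omega$,
\item $g_j(\omega)$ maps $Y_\omega$ onto $Y_{e_j\omega}$ for $j=1,2$, and
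\item $g_2(e_1\omega)g_1(\omega)$ and $g_1(e_2\omega)g_2(\omega)$ agree near each point of $Y_\omega$.
\end{enumerate}
Then $Y$, with its projections to $\Omega$ and $X$, carries a stack system in which
\[
e_j(\omega,x)=(e_j\omega,g_j(\omega)x),\qquad c(e_j,(\omega,x))=c(g_j(\omega),x).
\]
Here $L$ may be any bound for the radii of the elements $g_j(\omega)^{\pm1}$.
\end{lemma}

\begin{proof}
By (2) and (3), the formulas define an action of $\Z^2$ on $Y$ and a cocycle $c$. The conditions involving $L$ follow from the subadditivity of radius. It remains to find $\mu$.

The probability measures on $\Omega\times X$ which project to $m$ form a weak$^*$ compact convex subset of the dual of $L^1(\Omega;C(X))$. The set of $\omega$ for which $Y_\omega$ meets a given brick is Borel, since $E$ is closed and $X$ is compact. Hence the function $(\omega,x)\mapsto\operatorname{dist}(x,Y_\omega)$ belongs to $L^1(\Omega;C(X))$, and the measures concentrated on $Y$ form a closed convex subset $\mathcal M$. This subset is not empty, because the lexicographically least point of $Y_\omega$ is a Borel function of $\omega$.

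The formulas for $e_1$ and $e_2$ define isometries of $L^1(\Omega;C(X))$, and so give commuting continuous affine maps of $\mathcal M$. By the Markov--Kakutani and Krein--Milman theorems, their common fixed set has an extreme point $\mu$. The normalized restriction of $\mu$ to an invariant set of positive measure again projects to $m$, since $m$ is ergodic. As $\mu$ is extreme, it is ergodic.
\end{proof}

\subsection{Each stack has an idle direction}\label{idle}

Fix a stack system. The average rate of growth of a stack turns out to be a linear function of the direction of travel.

\begin{lemma}\label{drift}
For each $i$ there is a linear map $\lambda_i:\R^2\to\R$ such that, for every $b\in\Z^2$ and almost every $y$, we have $c_i(jb,y)/j\to\lambda_i(b)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
The limit exists almost everywhere by Birkhoff's theorem. For $v\in\Z^2$, the difference
\[
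c_i(jb,vy)-c_i(jb,y)=c_i(v,(jb)y)-c_i(v,y)
\]
is bounded independently of $j$. So the limit is invariant under $\Z^2$. By ergodicity it equals the constant $\int c_i(b,y)\,d\mu$, which is additive in $b$.
\end{proof}

The map $\lambda_i$ has a non-trivial kernel. If we travel in a direction near this kernel, then almost all of the $i$-th stack is left untouched.

\begin{lemma}\label{frozen}
Let $1\le i\le n$, $D\geq1$ and $\varepsilon>0$. There is a non-zero $b\in\Z^2$ such that the following holds for a set of $y$ whose measure tends to $1$ as $t\to\infty$. There is a sequence $\xi\in\Cantor$ such that each of the stacks
\[
x_i((jb)y),\qquad 0\le j\le Dt/|b|,
\]
consists of a word of length at most $\varepsilon t$ followed by $\xi$.
\end{lemma}

\begin{proof}
Rational directions are dense, so we can choose $b\neq0$ with $|\lambda_i(b)|\le\varepsilon|b|/(4D)$. Put
\[
N=\max\{|c_i(jb,y)|:\ 0\le j\le Dt/|b|\}.
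\]
By Lemma \ref{drift}, for almost every $y$ we have $N\le\varepsilon t/3$ for all large $t$.

Let $\xi$ be what remains of $x_i(y)$ after its first $N+L|b|$ letters are deleted. We claim that, for $j$ in the stated range,
\[
x_i((jb)y)=\beta_j\xi\qquad\text{with}\qquad|\beta_j|=N+L|b|+c_i(jb,y).
\]
This holds for $j=0$. If it holds for $j$, then $|\beta_j|\ge L|b|$, so the next step changes only letters of $\beta_j$, and the claim holds for $j+1$. Finally, $|\beta_j|\le2N+L|b|\le\varepsilon t$ for large $t$.
\end{proof}

\subsection{Stacks cannot hold the digits of a solenoid}

For a positive integer $t$, the \emph{record} of $y\in Y$ is
\[
\rec_t(y)=\big(x(y)|_{2Lt},\ x((te_1)y)|_{2Lt},\ c(te_1,y)\big).
\]
We say that the stack system \emph{locates} the place $w\in S$ if there is $\eta>0$ such that, for all large $t$,
\[
\rec_t(y)=\rec_t(y')\quad\Longrightarrow\quad|s(\pi y)_w-s(\pi y')_w|_w\le e^{-\eta t}.
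\]

\begin{proposition}\label{core}
No stack system locates a place.
\end{proposition}

\begin{proof}
Suppose that $w$ is located, with constant $\eta$. We make the following choices, in order.
\begin{enumerate}
\item Choose $k$ with $4nL2^{-k}\le\eta/4$, and put $d=nk$. Partition $\{1,\dots,d\}$ into sets $I_1,\dots,I_n$ of size $k$.
\item Let $\Lambda$ and $C$ be given by Lemma \ref{independence} for $w$, $\eta$ and $d$.
\item Put $D=4\Lambda^d$ and $\varepsilon=\eta/(8n)$. For each $i$, let $b_i$ be given by Lemma \ref{frozen}.
\end{enumerate}
Now let $t$ be large. For each $j\in I_i$, choose a positive multiple $v_j$ of $b_i$ with
\[
\Lambda^jt\le|v_j|\le2\Lambda^jt .
\]
If $J\subset I_i$, then $v_J$ is a non-negative multiple of $b_i$, and $|v_J|\le Dt$.

Let $Y_t$ be the set of $y$ with the following property: for every $i$, every $J$ disjoint from $I_i$, and each $\theta\in\{0,1\}$, the point $(v_J+\theta te_1)y$ satisfies the conclusion of Lemma \ref{frozen} for the $i$-th stack. The number of conditions is independent of $t$, and $\mu$ is invariant. Hence $\mu(Y_t)\to1$. We will contradict this by considering the tuple of records
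\[
\mathbf r(y)=\big(\rec_t(v_Jy)\big)_{J\subset\{1,\dots,d\}} .
\]

First we bound the number $N_t$ of values which $\mathbf r$ takes on $Y_t$. Fix $i$ and $y\in Y_t$. There are $2^{d+1}$ stacks $x_i((v_J+\theta te_1)y)$ to describe. Each is a word of length at most $\varepsilon t$, followed by a sequence which depends only on $J\setminus I_i$ and $\theta$. There are $2^{d-k+1}$ of these sequences, and we need at most $2Lt$ letters of each. The vectors $c(te_1,v_Jy)$ can be chosen in at most $(2Lt+1)^{n2^d}$ ways. Therefore
\[
N_t\le\Big(2^{\,2Lt\cdot2^{d-k+1}}\cdot2^{\,(\varepsilon t+1)2^{d+1}}\Big)^{n}\,(2Lt+1)^{n2^d},
\]
and so
\[
\log N_t\le2^dt\,(4nL2^{-k}+2n\varepsilon)+O(\log t)\le\tfrac12\,2^d\eta t+O(\log t).
\]

Next we bound the measure of the set on which $\mathbf r$ takes a given value. As $w$ is located, this value confines each of the points $s(v_J\pi y)_w$ to a ball of radius $e^{-\eta t}$. By Lemma \ref{independence}, the set has measure at most $Ce^{-2^d\eta t}$.

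Combining the two bounds gives
\[
\mu(Y_t)\le CN_te^{-2^d\eta t}\longrightarrow0,
\]
which is the desired contradiction.
\end{proof}

\section{Non-embedding results}

For each of our two theorems, we now start from a supposed embedding and improve it until it yields a stack system which locates a place.

\subsection{Affine groups cannot embed in $nV$}

Let $\Gamma$ be as in Theorem \ref{affine}, and suppose that $\Gamma\le nV$. Write $\tau_r$ for translation by $r$.

\subsubsection{Replace $\Gamma$ by a split subgroup}

Take $f_1,f_2\in\Gamma$ with independent multipliers $u_1,u_2$, and put $R=\Z[u_1^{\pm1},u_2^{\pm1}]$. After a change of coordinate, $f_1$ fixes $0$. Let $z_0$ be the fixed point of $f_2$, and put $\beta=(1-u_1)(1-u_2)$.

The commutators of $f_1$ and $f_2$ show that $\Gamma$ contains $\tau_{\beta z_0}$. Conjugating, we find that it contains the translations by all elements of $\beta z_0R$. The ring $R/\beta R$ is finite, so $u_2^j-1\in\beta R$ for some $j\geq1$. Since
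\[
f_2^j(z)=u_2^jz+(1-u_2^j)z_0,
\]
the group $\Gamma$ contains $z\mapsto u_2^jz$. Being non-abelian, $\Gamma$ also contains a non-trivial translation, and after rescaling this is $\tau_1$.

So $\Gamma$ contains $\tau_1$ and the multiplications by a group isomorphic to $\Z^2$. Among the rank two subgroups of the latter, choose one, $U$, for which the field $K=\Q(U)$ has least degree. Rename a basis of $U$ as $u_1,u_2$, redefine $R$ accordingly, and pass to the subgroup
\[
\Gamma=R\rtimes U .
\]
Each of the finitely many proper subfields of $K$ meets $U$ in a subgroup of rank at most one. Hence there is $u\in U$ with $\Q(u^j)=K$ for every $j\geq1$.

\subsubsection{Find a free point}

\begin{lemma}\label{freepoint}
The group $\Gamma$ has a free point in $X$.
\end{lemma}

\begin{proof}
If not, some finite set $F\subset\Gamma\setminus\{1\}$ meets every conjugate of every $\Gamma_x^0$. Fix $x$. For $j=0,\dots,|F|$, the group $\Gamma_x^0$ contains $\tau_jf\tau_j^{-1}$ for some $f\in F$. The same $f$ occurs for two values $j\neq j'$. If $f$ is a translation, then $f\in\Gamma_x^0$. If $f$ has multiplier $u'\neq1$, then $\Gamma_x^0$ contains the quotient of the two conjugates, which is the translation by $(1-u')(j-j')\ne0$. Thus there is a finite set $F^*\subset R\setminus\{0\}$ such that every $\Gamma_x^0$ contains $\tau_r$ for some $r\in F^*$.

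Apply this to the conjugates of $\Gamma_x^0$ by the powers of $u$. For each $j\geq0$ we obtain $r_j\in F^*$ such that $\Gamma_x^0$ contains the translation by $u^jr_j$. By van der Waerden's theorem, $r_j$ takes a single value $r$ along an arithmetic progression $j_0+ij_1$, for $0\le i<[K:\Q]$, where $j_0\geq0$ and $j_1\geq1$ are bounded independently of $x$.

The numbers $ru^{j_0+ij_1}$ form a basis of $K$ over $\Q$. So the additive group they generate contains a positive integer. There are only finitely many possibilities for $(r,j_0,j_1)$, and hence one positive integer $N$ has $\tau_N\in\Gamma_x^0$ for every $x$. Then $\tau_N$ acts trivially on $X$, which is a contradiction.
\end{proof}

\subsubsection{Read the affine map from its record}

\begin{proof}[Proof of Theorem \ref{affine}]
Let $X_0$ be the set of free points for $\Gamma$. It is closed, invariant and non-empty. The cocycle $\alpha$ of Section \ref{solenoids} takes values in $\Gamma\le nV$. So Lemma \ref{build} applies with $E=K_S\times X_0$ and $g_j(\omega)=\alpha(e_j,\omega)$.

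Suppose that $(\omega,x)$ and $(\omega',x')$ have the same record at time $t$. Put $\gamma=\alpha(te_1,\omega)$ and $\gamma'=\alpha(te_1,\omega')$. Both have radius at most $Lt$, and $x,x'$ lie in one brick of depth $Lt$. On this brick, $\gamma$ writes onto the $i$-th stack the first $Lt+c_i(\gamma,x)$ letters of $(\gamma x)_i$. This word can be read from the record, and the same applies to $\gamma'$. So $\gamma$ and $\gamma'$ agree on the brick. As $x$ is free, $\gamma=\gamma'$.

It follows that
\[
u_1^t\big(s(\omega)-s(\omega')\big)=s((te_1)\omega)-s((te_1)\omega'),
\]
and the right side lies in a fixed compact set. Since $u_1$ is not a root of unity, some $w\in S$ has $|u_1|_w>1$. Then $|s(\omega)_w-s(\omega')_w|_w=O(|u_1|_w^{-t})$. The stack system therefore locates $w$, contrary to Proposition \ref{core}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polycyclic}]
Suppose that the image of $\chi$ has rank at least two. The kernel of the induced map $\Q[\Z^k]\to\mathbb C$ is a maximal ideal in the support of the finite-dimensional module $\Q^d$. So it annihilates a non-zero vector of $\Z^d$. Choose a subgroup $\Z^2\le\Z^k$ on which $\chi$ is injective, and let $U$ be its image under $\chi$. This subgroup and the vector generate a copy of the affine group $\Z[U]\rtimes U$, to which Theorem \ref{affine} applies.
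\end{proof}

\subsection{Some piecewise-linear groups}

Fix independent integers $p,q\geq2$, and put
\[
A=\Z[1/pq],\qquad P=\langle p,q\rangle,\qquad A_0=(p-1)A+(q-1)A .
\]
By a \emph{PL map} we mean an increasing piecewise-linear homeomorphism between intervals, with slopes in $P$ and finitely many breakpoints, all in $A$, which carries points of $A$ to points of $A$. For an open interval $U\subset\R$, possibly unbounded, let $B(U)$ be the group of PL maps of $\R$ with compact support in $U$. Put $B=B(\R)$.

We use two facts from Bieri and Strebel \cite[\S A4 and \S C10]{BiS}.
\begin{itemize}
\item There is a PL map between two compact intervals with endpoints in $A$ if and only if their lengths are congruent modulo $A_0$.
\item Each group $B(U)'$ is non-abelian and simple. In particular, it is perfect.
\end{itemize}

As $A_0$ is dense in $\R$, the first fact shows that $B(U)$ can move any compact subset of $U$ into any open subinterval of $U$. It also shows that $B$ embeds in $F_{p,q}$. Indeed, cut each of $\R$ and $(0,1)$ into a bi-infinite sequence of intervals with endpoints in $A_0$, match corresponding intervals by PL maps, and conjugate by the resulting homeomorphism.

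\begin{lemma}\label{PL}
Let $U$ be an open interval.
\begin{enumerate}
\item The group $B(U)'$ fixes no point of $U$.
\item We have $B(U)\cap B'=B(U)'$.
\item If $U$ is a union of open intervals $U_j$, then the groups $B(U_j)'$ generate $B(U)'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed set of $B(U)'$ in $U$ is a proper closed subset invariant under $B(U)$. All orbits of $B(U)$ in $U$ are dense, so (1) follows.

For (2), write $g\in B(U)\cap B'$ as a product of commutators in $B$. Choose $f\in B$ which fixes the support of $g$ pointwise and moves the supports of all entries of these commutators into $U$. Then $g=fgf^{-1}\in B(U)'$.

For (3), compactness reduces us to the case of two overlapping intervals $U_1$ and $U_2$. By (1), an element $f\in B(U_2)'$ can move any given compact subset of $U$ into $U_1$. So for $g\in B(U)'$ we can arrange that $fgf^{-1}$ lies in $B(U_1)\cap B'$, which is $B(U_1)'$ by (2).
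\end{proof}

An affine map agrees on a bounded interval with many elements of $B$. We will need to choose these elements consistently, at least modulo commutators.

Let $G_-$ be the group of PL maps of $\R$ which are the identity near $-\infty$. Each agrees near $+\infty$ with an affine map, which we call its \emph{tail}. Define $G_+$ and its tails in the same way, with the two ends exchanged. Both groups contain $B$ and $B'$ as normal subgroups. By the first fact above, if $u\in P$ and $r\in A_0$, then $z\mapsto uz+r$ agrees on any given half-line $[a,\infty)$ with an element of $G_-$.

Put $\kappa=(p-1)^2$, and let
\[
\Gamma_0=\{z\mapsto uz+r:\ u\in P,\ r\in\kappa A\}.
\]

\begin{lemma}\label{split}
There are homomorphisms $\psi_\pm:\Gamma_0\to G_\pm/B'$ such that the elements of the coset $\psi_\pm(\varphi)$ have tail $\varphi$.
\end{lemma}

\begin{proof}
By symmetry we need only construct $\psi_-$. An element of $G_-$ agrees with an element of $B$ on any given half-line $(-\infty,a]$. Hence $B/B'$ is central in $G_-/B'$.

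For $u\in P$, let $f_u\in G_-$ fix each $z\le0$ and send each $z\geq0$ to $uz$. These maps commute. Let $\tau\in G_-$ have tail $z\mapsto z+p-1$. Working in $G_-/B'$, we have
\[
f_p\tau f_p^{-1}=\tau^p\zeta_p,\qquad f_q\tau f_q^{-1}=\tau^q\zeta_q,
\]
with $\zeta_p,\zeta_q\in B/B'$. Conjugating $\tau$ by $f_pf_q=f_qf_p$ in the two possible orders gives $\zeta_p^{\,q-1}=\zeta_q^{\,p-1}$. Put $\sigma=\tau^{p-1}\zeta_p$. Then $\sigma$ has tail $z\mapsto z+\kappa$, and
\[
f_p\sigma f_p^{-1}=\tau^{p(p-1)}\zeta_p^{\,p}=\sigma^p,\qquad
f_q\sigma f_q^{-1}=\tau^{q(p-1)}\zeta_q^{\,p-1}\zeta_p=\sigma^q .
\]

These two relations, together with $f_pf_q=f_qf_p$, present $\Gamma_0$. Indeed, in the group they present, the cyclic groups generated by $(f_pf_q)^{-j}\sigma(f_pf_q)^j$ form an ascending chain. Its union is a normal subgroup which is a quotient of $A$, and the quotient by this subgroup is $\Z^2$. So the natural map onto $\Gamma_0$ is injective, and the lemma follows.
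\end{proof}

Let $\varphi\in\Gamma_0$ and $z\in\R$, and suppose that $g\in B$ agrees with $\varphi$ near $z$. Let $g^-\in G_-$ equal $g$ to the left of $z$ and $\varphi$ to the right. Let $g^+\in G_+$ equal $\varphi$ to the left of $z$ and $g$ to the right. We call $g$ a \emph{lift of $\varphi$ at $z$} if $g^-\in\psi_-(\varphi)$ and $g^+\in\psi_+(\varphi)$.

\begin{lemma}\label{lifts}
\begin{enumerate}
\item Given $\varphi\in\Gamma_0$ and a compact interval $I$, some $g\in B$ is a lift of $\varphi$ at every point of $I$.
\item If $g_1$ is a lift of $\varphi_1$ at $z$, and $g_2$ is a lift of $\varphi_2$ at $\varphi_1(z)$, then $g_2g_1$ is a lift of $\varphi_2\varphi_1$ at $z$.
\item If $g_1,g_2$ are lifts of $\varphi$ at $z$, then $g_2^{-1}g_1\in B(-\infty,z)'\,B(z,\infty)'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a<a'$ with $I\subset(a,a')$, and choose $f\in G_-$ agreeing with $\varphi$ on $[a,\infty)$. The coset $\psi_-(\varphi)$ is represented by $fb$ for some $b\in B$. Replacing $b$ by a conjugate, we may assume that it is supported in $(-\infty,a)$. Thus $\psi_-(\varphi)$ has a representative which agrees with $\varphi$ on $[a,\infty)$. Likewise, $\psi_+(\varphi)$ has one which agrees with $\varphi$ on $(-\infty,a']$. Gluing the two along $[a,a']$ proves (1).

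For (2), note that $(g_2g_1)^\pm=g_2^\pm g_1^\pm$. For (3), the element $g_2^{-1}g_1$ is the product of $(g_2^-)^{-1}g_1^-$ and $(g_2^+)^{-1}g_1^+$. These lie in $B'\cap B(-\infty,z)$ and $B'\cap B(z,\infty)$ respectively, so Lemma \ref{PL}(2) applies.
\end{proof}

\subsection{$F_{p,q}$ cannot embed in $nV$}

Suppose that $F_{p,q}$ embeds in $nV$. Then so does $B$, and we regard $B$ as acting both on $\R$ and, faithfully, on $X$.

\subsubsection{Improve the action so that points of $X$ mark points of $\R$}

Let $M$ be the set of pairs $(z,x)\in\R\times X$ such that
\begin{enumerate}
\item[(a)] every element of $B_x^0$ fixes $z$, and
\item[(b)] the groups $B(-\infty,z)'$ and $B(z,\infty)'$ fix $x$.
\end{enumerate}
The groups in (b) are perfect, so they then lie in $B_x^0$. The set $M$ is invariant under $B$. It is also closed. Indeed, a failure of (a) is witnessed by an element which moves $z$ and is the identity near $x$, and a failure of (b) by an element which moves $x$. The same element is a witness for all nearby pairs.

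\begin{lemma}\label{marks}
For each $z\in\R$ there is $x\in X$ with $(z,x)\in M$. For each $x\in X$ there is at most one $z\in\R$ with $(z,x)\in M$.
\end{lemma}

\begin{proof}
Suppose that $(z,x)$ and $(z',x)$ lie in $M$, with $z<z'$. Then $B(-\infty,z')'$ lies in $B_x^0$ and moves $z$, contrary to (a). This proves the second statement.

For $x\in X$, let $Q(x)$ be the complement in $\R$ of the union of those open intervals $U$ for which $B(U)'$ fixes $x$. The set $Q(x)$ is closed, and $Q(gx)=gQ(x)$ for $g\in B$. By Lemma \ref{PL}(3), the group $B(U)'$ fixes $x$ whenever the interval $U$ misses $Q(x)$. Since $B'$ acts non-trivially, we can fix $x$ with $Q(x)\neq\emptyset$.

We claim that $Q(x)$ is nowhere dense. Let $J$ be an open interval. The group $B(J)$ contains $\Z^{n+1}$. By Lemma \ref{nofree}, some finite subset of $B(J)\setminus\{1\}$ meets $B_{x'}^0$ for every $x'\in X$. So $B_x^0\cap B(J)$ is confined in $B(J)$. By Theorem \ref{confined}, it contains $B(U)'$ for some open interval $U\subset J$. This proves the claim.

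We can therefore choose $a<a'<b'<b$ with
\[
\emptyset\neq Q(x)\cap[a,b]\subset[a',b'] .
\]
Given $z\in\R$ and $k\geq2$, put $U_k=(z-1/k,z+1/k)$. Choose $f_k\in B$ which moves $[a',b']$ into $U_k$ and satisfies $f_k(a)<z-k$ and $f_k(b)>z+k$. Put $x_k=f_kx$. Then
\[
\emptyset\neq Q(x_k)\cap[z-k,z+k]\subset U_k .
\]
Let $x_\infty$ be a limit point of the $x_k$. We check that $(z,x_\infty)\in M$.

If $g\in B$ moves $z$, then for large $k$ it preserves $[z-k,z+k]$ and moves $U_k$ off itself. So $gQ(x_k)\neq Q(x_k)$, and $g$ moves $x_k$. Hence $g$ is not the identity near $x_\infty$, which gives (a).

If $g\in B(z,\infty)'$, then $g\in B(z+1/k,z+k)'$ for large $k$. So $g$ fixes $x_k$ for large $k$, and hence fixes $x_\infty$. The same argument applies to $B(-\infty,z)'$, which gives (b).
\end{proof}

\subsubsection{Read the marked point from a short prefix}

\begin{lemma}\label{holder}
There are integers $\ell_0,\ell_1$ with the following property. If $(z,x)$ and $(z',x')$ lie in $M$, with $z,z'\in[0,\kappa]$, and if $x|_{\ell_0+\ell_1t}=x'|_{\ell_0+\ell_1t}$, then $|z-z'|<p^{-t}$.
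\end{lemma}

\begin{proof}
Put $I=[-1,\kappa+1]$. The set $M\cap(I\times X)$ is compact, and on it $x$ determines $z$. So there is $\ell_0$ such that any two of its pairs with $x|_{\ell_0}=x'|_{\ell_0}$ have $|z-z'|<1/p$.

For $0\le j<p$, choose $f_j\in B$ agreeing with $z\mapsto pz-j\kappa$ on $I$. Let $\ell_1$ bound the radii of the $f_j$.

Suppose that $|z-z'|\ge p^{-t}$. As long as $|z-z'|<1/p$, choose $j$ with $f_j(z)\in[0,\kappa]$, and apply $f_j$ to both pairs. This multiplies $|z-z'|$ by $p$, keeps both pairs in $M\cap(I\times X)$, and reduces the depth to which $x$ and $x'$ agree by at most $\ell_1$. After at most $t$ steps we have $|z-z'|\geq1/p$, while $x$ and $x'$ still agree to depth $\ell_0$. This contradicts the choice of $\ell_0$.
\end{proof}

\subsubsection{Assemble the stack system}

\begin{proof}[Proof of Theorem \ref{stein}]
In Section \ref{solenoids}, take $u_1=p$ and $u_2=q$. Then $R=A$ and $K_S=\R\times\prod_{\ell\mid pq}\Q_\ell$, where $\ell$ runs over primes. We take the section $s$ with image $[0,1)\times\prod_{\ell\mid pq}\Z_\ell$. Put
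\[
z(\omega)=\kappa\,s(\omega)_\infty\in[0,\kappa].
\]
Let $\varphi(v,\omega)\in\Gamma_0$ be the conjugate of $\alpha(v,\omega)$ by multiplication by $\kappa$. This is a cocycle, and it carries $z(\omega)$ to $z(v\omega)$.

There are finitely many maps $\varphi(e_j,\omega)$. For each, use Lemma \ref{lifts}(1) to choose an element $g_j(\omega)\in B$ which is a lift at every point of $[0,\kappa]$. Let $E$ be the closed set of pairs $(\zeta,x)\in K_S\times X$ with $(\kappa\zeta_\infty,x)\in M$.

We check the hypotheses of Lemma \ref{build}. The first holds by Lemma \ref{marks}, and the second holds because $M$ is invariant under $B$. For the third, Lemma \ref{lifts}(2) shows that $g_2(e_1\omega)g_1(\omega)$ and $g_1(e_2\omega)g_2(\omega)$ are both lifts of $\varphi(e_1+e_2,\omega)$ at $z(\omega)$. By Lemma \ref{lifts}(3) and condition (b), they differ by an element of $B_x^0$ whenever $(z(\omega),x)\in M$.

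We thus obtain a stack system, in which we may take $L\geq\ell_1$. For large $t$ we have $2Lt\geq\ell_0+\ell_1t$. By Lemma \ref{holder}, two points with the same record then satisfy $|s(\omega)_\infty-s(\omega')_\infty|\le p^{-t}$. So the system locates the archimedean place, contrary to Proposition \ref{core}. Hence $F_{p,q}$ does not embed in $nV$.

Finally, consider any Stein group. If its group of slopes is not cyclic, then two of its defining integers $p,q$ are independent, and the group contains $F_{p,q}$. If the group of slopes is cyclic, then it is generated by an integer $N\geq2$, and the breakpoints lie in $\Z[1/N]$. The Stein group is then contained in the Higman--Thompson group $V_N$, which embeds in $V$ \cite{Higman}.
\end{proof}

\subsection{The co-word problem of $F_{p,q}$}

\begin{proof}[Proof of Proposition \ref{cocf}]
Choose $a,b\in F_{p,q}$ which equal $z\mapsto z/p$ and $z\mapsto z/q$ on an interval $[0,\varepsilon]$. Choose a non-trivial $f\in F_{p,q}$ with compact support in $(0,\varepsilon)$. For $i,j\geq0$, the elements $a^ifa^{-i}$ and $b^jfb^{-j}$ are copies of $f$ rescaled by $p^{-i}$ and $q^{-j}$. Let $W\subset\N^2$ be the set of $(i,j)$ for which they do not commute, and put
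\[
\Delta(i,j)=i\log p-j\log q .
\]

If $|\Delta(i,j)|$ is large, then the two supports are disjoint. So $\Delta$ is bounded on $W$. If $\Delta(i,j)$ is non-zero and small enough, then the infimum of the support of one element is moved by the other, and they do not commute. As $\log p/\log q$ is irrational, $W$ is infinite.

Suppose that the co-word problem is context-free. By Parikh's theorem, for any fixed words $w_1,\dots,w_k$, the set of $(m_1,\dots,m_k)\in\N^k$ for which $w_1^{m_1}\cdots w_k^{m_k}$ is non-trivial in the group is semilinear (see \cite{HRRT}). The commutator of $a^ifa^{-i}$ and $b^jfb^{-j}$ has this form, with each exponent equal to $i$, $j$ or $1$. Semilinear sets are closed under intersection and projection, so $W$ is semilinear. Being infinite, $W$ contains an infinite arithmetic progression. Since $p$ and $q$ are independent, $\Delta$ is unbounded along this progression, which is a contradiction.
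\end{proof}

\end{document}
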